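\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sm}{\mathbb{S}}
\newcommand{\Zm}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\zbar}{\overline{z}}
\newcommand{\obar}{\overline{\omega}}
\newcommand{\dprod}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sign}

\title{Tensor tomography on the disk from the endpoints of a chord}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Monard's decomposition, range and reconstruction theorems for the X-ray transform of square-integrable tensor fields of any order $m$ on the Euclidean unit disk. The proof consists in expanding $a^n+b^n$, where $a$ and $b$ are the endpoints of a chord, in powers of the direction of that chord. It uses no elliptic or Hodge decomposition, no theory of special functions and no earlier result on the X-ray transform. It also gives the stability constant $\sqrt{m+1}$, which is optimal for even $m$.
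\end{abstract}

\section{Introduction}

The line integrals of a symmetric tensor field of order $m\ge 1$ do not determine the field \cite{Sh}. One therefore has to single out a representative among all fields with the same data, and then recover it. On the Euclidean unit disk, Monard \cite{M16} chose a representative whose angular harmonics of order two and higher are holomorphic or antiholomorphic. He showed that it exists and is unique, that its components have mutually orthogonal transforms, and that each component is given by an explicit formula in the fan-beam data. Along the way he identified the classical moment conditions with the range condition of Pestov and Uhlmann \cite{PU}. This article gives a simpler proof of all four results.

The proof in \cite{M16} constructs the representative by iterating an elliptic decomposition, followed for odd orders by a Hodge decomposition. It locates the ranges for orders $0$ and $1$ by means of the range theorem of \cite{PU}, and it takes the inversion formulas for these orders from \cite{PU,Matt}. The sequel \cite{M18}, which allows attenuation, also starts from the elliptic decomposition and then uses invariant distributions. The most direct treatment we know of is that of Kay and Monard \cite{KM}, which allows singular weights. It combines the iterated elliptic decomposition with the singular value decomposition of the scalar transform, quoted from \cite{MMZ}. A different description of the range, based on $A$-analytic maps, is given in \cite{ST}.

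Here all of these inputs are replaced by one observation. The chord through $z$ with direction $\omega=e^{i\theta}$ has endpoints $a,b$ satisfying
\[
a+b=z-\omega^2\zbar,\qquad ab=-\omega^2 .
\]
Thus $a^n+b^n$ is a polynomial in $z,\zbar,\omega$ which is constant along chords and has only two harmonics when $|z|=1$. Its coefficients in $\omega$ turn out to be the potentials and stream functions that elliptic theory would otherwise have to supply. Truncating the polynomial computes the X-ray transform, and reading off one coefficient computes the backprojection. We obtain an orthogonal basis of representatives which the transform maps to an orthogonal basis of the data space, for both parities at once and with no induction on $m$. Each theorem is then checked on a basis vector.

The polynomials that appear are classical. The $Z_{n,k}$ below are multiples of the Zernike polynomials, whose transforms go back to Cormack \cite{Co} and Marr \cite{Ma}, and the $Y_{n,k}$ are the Sobolev orthogonal polynomials of \cite{Xu}. The closest antecedent of our Lemma \ref{lem:main} is the work of Kazantsev and Bukhgeim \cite{KB}. They start from explicit formulas for the Zernike polynomials and from their known orthogonality, and compute the fan-beam transforms with the help of auxiliary polynomials vanishing on the circle. Zernike polynomials are obtained by backprojecting Chebyshev ridge polynomials of the second kind in \cite{MM}; see also \cite{LS}. The sum $a^n+b^n$ corresponds to those of the first kind. The first integral $z-\omega^2\zbar$ is familiar from transport twistor theory \cite{BMP}, and the identity $\|\partial v\|=\|\dbar v\|$ on $H^1_0$ is used in \cite{M18}. Our data basis, the shift of its indices under multiplication by $\omega$, and the computations of Section \ref{sec:range} are streamlined from \cite{M16}. What we add is the deduction of the whole theory from $a^n+b^n$. Unlike the elliptic decomposition, this argument is specific to the disk.

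\section{Statement of the main results}

Let $M=\{|z|<1\}$, and let $\dot H^1(M)$ consist of the functions in $H^1(M)$ with mean zero on $\partial M$. Points of $SM=M\times\Sm^1$ are written $(z,\omega)$, with $z=x+iy$ and $\omega=e^{i\theta}$, and $SM$ carries the measure $dx\,dy\,d\theta$. With $\partial=\frac12(\partial_x-i\partial_y)$, put
\[
X=\omega\partial+\obar\,\dbar,\qquad X_\perp=-i(\omega\partial-\obar\,\dbar).
\]
The boundary $\partial SM=\partial M\times\Sm^1$ has an incoming part $\partial_+SM$ and an outgoing part $\partial_-SM$. On $\partial_+SM$ we use the fan-beam coordinates $z=e^{i\beta}$, $\theta=\beta+\pi+\alpha$, $|\alpha|<\frac\pi2$, and the measure $d\alpha\,d\beta$. The X-ray transform of a function $f$ on $SM$ is
\[
If(\beta,\alpha)=\int_0^{2\cos\alpha}f(e^{i\beta}+t\omega,\omega)\,dt .
\]
Its restriction to functions on $M$ is denoted $I_0$, and $I_\perp h=I(X_\perp h)$.

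\medskip
\noindent{\bf Tensors and representatives.} As in \cite{M16}, the space $S^m\subset L^2(SM)$ of $m$-tensors consists of the sums $\sum_\ell f_\ell(z)\omega^\ell$ over $\ell=-m,-m+2,\dots,m$, with $f_\ell\in L^2(M)$. Let $\ker^\ell\eta_-$ (resp.\ $\ker^\ell\eta_+$) be the space of products $h(z)\omega^\ell$ with $h\in L^2(M)$ holomorphic (resp.\ antiholomorphic). The space of representatives is
\begin{equation}\label{eq:G}
\Gs^m=\left\{\begin{array}{ll}L^2(M)&(m\text{ even})\\ X_\perp\dot H^1(M)&(m\text{ odd})\end{array}\right\}
\oplus\bigoplus_{\substack{2\le\ell\le m\\ m-\ell\text{ even}}}\big(\ker^\ell\eta_-\oplus\ker^{-\ell}\eta_+\big)\ \subset S^m .
\end{equation}
The first component of $g\in\Gs^m$ is written $g_0$ or $X_\perp g_0$ according to the parity of $m$, and the others are written $g_{\pm\ell}\,\omega^{\pm\ell}$.

\medskip
\noindent{\bf Boundary operators and backprojections.} The scattering relation $\Sc(z,\omega)=(-\omega^2\zbar,\omega)$ exchanges the two ends of a chord. It is a smooth, measure-preserving involution of $\partial SM$. Composing it with $\omega\mapsto-\omega$ gives the reversal of chords, $\Sc_A:\partial_+SM\to\partial_+SM$. The operators $A_\pm$ extend a function from $\partial_+SM$ to $\partial SM$ so that it is even or odd under $\Sc$. Their adjoints are $A_\pm^\star u=(u\pm u\circ\Sc)|_{\partial_+SM}$. The Hilbert transform on $L^2(\partial SM)$ is given by
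\[
H\big(u(z)\omega^k\big)=-i\sgn(k)\,u(z)\omega^k,\qquad \sgn(0)=0 .
\]
Its composition with the projection onto odd harmonics is denoted $H_-$, and $P_-=A_-^\star H_-A_+$.

A function $h$ on $\partial_+SM$ is also regarded as a function on $SM$ that is constant along chords. The backprojections are
\begin{equation}\label{eq:back}
I_0^\sharp h=\int_{\Sm^1}h\,d\theta,\qquad
I_\perp^\sharp h=-\int_{\Sm^1}X_\perp h\,d\theta=i\partial I_0^\sharp(\omega h)-i\dbar I_0^\sharp(\obar h),
\end{equation}
with derivatives in the sense of distributions on $M$. They are the formal adjoints of $I_0$ and $I_\perp$ for the measure $\cos\alpha\,d\alpha\,d\beta$.

\medskip
\noindent{\bf Main results.} Fix an integer $m\ge0$. The following are the four theorems of \cite{M16}, the first with an explicit constant.

\begin{theorem}[Decomposition]\label{thm:decomp}
For every $f\in S^m$ there is exactly one $g\in\Gs^m$ with $Ig=If$. It satisfies $\|g\|_{L^2(SM)}\le\sqrt{m+1}\,\|f\|_{L^2(SM)}$.
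\end{theorem}

\begin{theorem}[Range decomposition]\label{thm:range}
The images under $I$ of the summands in \eqref{eq:G} are pairwise orthogonal in $L^2(\partial_+SM)$, and their sum is $I(S^m)$.
\end{theorem}

\begin{theorem}[Moment conditions]\label{thm:equiv}
For $\D\in L^2(\partial_+SM)$, the following are equivalent.
\begin{itemize}
\item[(a)] $\D\circ\Sc_A=\D$, and $\D$ is orthogonal to $\omega^q\cos\alpha\sin^p\alpha$ for all integers $p,q$ with $0\le p<|q|$ and $q-p$ even.
\item[(b)] $\D=P_-h$ for some $h\in L^2(\partial_+SM)$.
\end{itemize}
If $A_-\D$ is smooth, in particular if $\D$ is smooth and compactly supported, they are also equivalent to the Pestov--Uhlmann condition, namely that (b) holds with $A_+h$ smooth.
\end{theorem}

\begin{theorem}[Reconstruction]\label{thm:recons}
Let $f$ and $g$ be as in Theorem \ref{thm:decomp}, and let $\D=If$.
\begin{itemize}
\item[(i)] If $m$ is even, then
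\begin{equation}\label{eq:g0}
g_0=\frac1{8\pi}I_\perp^\sharp A_+^\star HA_-\D .
\end{equation}
\item[(ii)] If $m$ is odd, then $g_0$ is uniquely a sum $g_{(0)}+g_{(-)}+g_{(+)}$ with $g_{(0)}\in H_0^1(M)$, $g_{(\pm)}\in\dot H^1(M)$ and $\dbar g_{(-)}=\partial g_{(+)}=0$. These parts are
\begin{align}
g_{(0)}&=\frac{-1}{8\pi}I_0^\sharp A_+^\star HA_-\big(Id+(A_-^\star HA_-)^2\big)\D,\label{eq:gzero}\\
g_{(-)}(z)&=\frac1{2i\pi^2}\int_{\partial_+SM}\D\,\frac{ze^{-i\beta}}{1-ze^{-i\beta}}\,d\alpha\,d\beta,\label{eq:gminus}\\
g_{(+)}(z)&=\frac i{2\pi^2}\int_{\partial_+SM}\D\,\frac{\zbar e^{i\beta}}{1-\zbar e^{i\beta}}\,d\alpha\,d\beta.\label{eq:gplus}
\end{align}
\item[(iii)] For $2\le\ell\le m$ with $m-\ell$ even,
\begin{align}
g_\ell(z)&=\frac{(-1)^\ell}{2\pi^2}\int_{\Sm^1}\frac{e^{-i\ell\beta}}{(1-ze^{-i\beta})^2}\int_{-\pi/2}^{\pi/2}\D\,e^{i(1-\ell)\alpha}\,d\alpha\,d\beta,\label{eq:holo}\\
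g_{-\ell}(z)&=\frac{(-1)^\ell}{2\pi^2}\int_{\Sm^1}\frac{e^{i\ell\beta}}{(1-\zbar e^{i\beta})^2}\int_{-\pi/2}^{\pi/2}\D\,e^{i(\ell-1)\alpha}\,d\alpha\,d\beta.\label{eq:anti}
\end{align}
\end{itemize}
\end{theorem}

\begin{remark}
These statements correct three misprints in the arXiv text of \cite{M16}.
\begin{itemize}
\item[(i)] The analyticity conditions in the decomposition theorem must run up to the harmonic $m$, as they do in the proof given there.
\item[(ii)] The factor $(-1)^\ell$ is derived in \cite[\S5.2]{M16} but is missing from the statement for odd $\ell$. The example $f=\omega^3$ shows that it is needed.
\item[(iii)] The constants $\pm\frac1{8\pi}$ are correct for the adjoints \eqref{eq:back}, which is how the remark in \cite[\S5.1]{M16} describes the backprojections. The expressions displayed just before that remark equal $\frac1{2\pi}I_0^\sharp$ and $-\frac1{2\pi}I_\perp^\sharp$.
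\end{itemize}
\end{remark}

\noindent{\bf Outline.} Section \ref{sec:decomp} expands $a^n+b^n$ and proves Theorem \ref{thm:decomp}. Theorems \ref{thm:range} and \ref{thm:equiv} are proved in Section \ref{sec:range}, and Theorem \ref{thm:recons} in Section \ref{sec:recons}. Beyond Fourier and power series, we use only the density of polynomials in $L^2(M)$ and $H^1(M)$, and the Poincar\'e inequality. By the latter, $\|X_\perp h\|_{L^2(SM)}=\sqrt\pi\,\|\nabla h\|_{L^2(M)}$ is an equivalent norm on $\dot H^1(M)$, and we give $\dot H^1(M)$ this norm.

\section{Decomposition of a tensor - Proof of Theorem \ref{thm:decomp}}\label{sec:decomp}

For fixed $\theta$, a chord has length $2\cos\alpha$ and signed distance $\sin\alpha$ from the origin, so $dx\,dy\,d\theta=\cos\alpha\,dt\,d\alpha\,d\beta$. By the Cauchy--Schwarz inequality, the operators $I:L^2(SM)\to L^2(\partial_+SM)$ and $I_0^\sharp:L^2(\partial_+SM)\to L^2(M)$ are therefore bounded.

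\subsection{The endpoints of a chord}

Put $\phi=\frac\pi2-\alpha\in(0,\pi)$. The chord $(\beta,\alpha)$ enters and leaves the disk at
\[
a=e^{i\beta}=i\omega e^{i\phi},\qquad b=-e^{i(\beta+2\alpha)}=i\omega e^{-i\phi}.
\]
For $n\ge1$ and $k\in\Zm$, define
\begin{equation}\label{eq:ew}
\begin{aligned}
e_{n,k}&=\omega^{-k}(b^n-a^n)=2i^{n-1}\omega^{n-k}\sin n\phi,\\
w_{n,k}&=\omega^{-k}(b^n+a^n)=2i^{n}\omega^{n-k}\cos n\phi .
\end{aligned}
\end{equation}
Since $d\alpha\,d\beta=d\phi\,d\theta$, the $e_{n,k}$ form an orthogonal basis of $L^2(\partial_+SM)$ and the $w_{n,k}$ form an orthogonal family. All of them have norm $2\pi$.

Clearly $ab=-\omega^2$. The function $\sigma=z-\omega^2\zbar$ satisfies $X\sigma=0$, and evaluating it at $z=a$ gives $\sigma=a+b$. Being symmetric and homogeneous in $a$ and $b$, the power sum $a^n+b^n$ equals $\sigma^n$ plus a linear combination of the products $\omega^{2j}\sigma^{n-2j}$, $1\le j\le n/2$. We may thus define polynomials $Y_{n,k}$ in $z,\zbar$ by
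\begin{equation}\label{eq:Y}
a^n+b^n=\sum_{k\in\Zm}Y_{n,k}(z)\,\omega^k .
\end{equation}
They are zero unless $k$ is even and $0\le k\le2n$. Only $\sigma^n$ contributes to the two extreme coefficients and to the terms of top degree. Hence
\[
Y_{n,0}=z^n,\qquad Y_{n,2n}=(-\zbar)^n,\qquad Y_{n,2q}=\tbinom nq z^{n-q}(-\zbar)^q+\text{terms of lower degree}.
\]
In particular, $1$ and the $Y_{n,k}$ span all polynomials in $z,\zbar$.

Two properties of \eqref{eq:Y} drive the proof. First, if $|z|=1$, the endpoints are $z$ and $-\omega^2\zbar$, so that $a^n+b^n=z^n+(-\zbar)^n\omega^{2n}$. Therefore
\begin{equation}\label{eq:bdry}
Y_{n,k}|_{\partial M}=0\qquad(0<k<2n).
\end{equation}
Second, $X(a^n+b^n)=0$. The coefficient of $\omega^k$ in this equation lets us define
\begin{equation}\label{eq:Z}
Z_{n,k}:=\partial Y_{n,k-1}=-\dbar Y_{n,k+1}.
\end{equation}
This polynomial is zero unless $k$ is odd and $0<k<2n$. The extreme cases are $Z_{n,1}=nz^{n-1}$ and $Z_{n,2n-1}=n(-\zbar)^{n-1}$. By \eqref{eq:Z},
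\begin{equation}\label{eq:XY}
XY_{n,k}=Z_{n,k+1}\,\omega-Z_{n,k-1}\,\obar,\qquad iX_\perp Y_{n,k}=Z_{n,k+1}\,\omega+Z_{n,k-1}\,\obar .
\end{equation}

\begin{lemma}\label{lem:main}
Let $n$ range over the positive integers.
\begin{itemize}
\item[(i)] For odd $k$ with $0<k<2n$ and all $\ell\in\Zm$, we have $I(Z_{n,k}\,\omega^\ell)=e_{n,k-\ell}$.
\item[(ii)] These $Z_{n,k}$ form an orthogonal basis of $L^2(M)$, and $\|Z_{n,k}\|^2_{L^2(M)}=\pi n$.
\item[(iii)] The $Y_{n,k}$ with $k$ even and $0\le k\le2n$ form an orthogonal basis of $\dot H^1(M)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $u=\sum_{j<k}Y_{n,j}\,\omega^j$. By \eqref{eq:XY}, the sum $Xu$ telescopes to $Z_{n,k}\,\omega^k$. By \eqref{eq:bdry}, $u=z^n$ on $\partial SM$. Integrating along a chord gives $I(Z_{n,k}\,\omega^k)=b^n-a^n$. Now multiply by $\omega^{\ell-k}$, which is constant on the chord.

(ii) If $3\le k<2n$, then $Y_{n,k-1}$ vanishes on $\partial M$, and two integrations by parts give
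\[
\dprod{Z_{n,k}}{Z_{n',k'}}=\dprod{\partial Y_{n,k-1}}{\partial Y_{n',k'-1}}=\dprod{\dbar Y_{n,k-1}}{\dbar Y_{n',k'-1}}=\dprod{Z_{n,k-2}}{Z_{n',k'-2}} .
\]
We may assume $k'\le k$. Repeating this step leads to $\dprod{Z_{n,1}}{Z_{n',k'-k+1}}$. If $k'<k$, the second factor is zero. If $k'=k$, we get $\dprod{nz^{n-1}}{n'z^{n'-1}}=\pi n\,\delta_{nn'}$. The $Z_{n,k}$ span all polynomials, because $\partial$ maps the polynomials onto themselves. They are therefore complete.

(iii) The $Y_{n,k}$ have mean zero on $\partial M$, and they are orthogonal by \eqref{eq:XY} and (ii). They span the polynomials of boundary mean zero, which are dense in $\dot H^1(M)$.
\end{proof}

\subsection{A basis of representatives}

By Lemma \ref{lem:main}, the functions $Z_{n,j}\,\omega^\ell$ ($j$ odd, $0<j<2n$, $\ell\in\Zm$) form an orthogonal basis of $L^2(SM)$, with squared norms $2\pi^2n$. Those with $j-\ell=k$ all have the same transform $e_{n,k}$. Let $G_{n,k}$ be the one among them with the smallest $|\ell|$, or the average of the two in case of a tie:
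\begin{equation}\label{eq:Gnk}
G_{n,k}=\begin{cases}
nz^{n-1}\,\omega^{1-k}, & k\le0,\\
Z_{n,k}, & 0<k<2n,\ k\text{ odd},\\
\frac i2X_\perp Y_{n,k}, & 0<k<2n,\ k\text{ even},\\
n(-\zbar)^{n-1}\,\omega^{2n-1-k}, & k\ge2n.
\end{cases}
\end{equation}
The third line comes from \eqref{eq:XY}, which also gives $G_{n,k}=iX_\perp Y_{n,k}$ for $k\in\{0,2n\}$. By construction, the $G_{n,k}$ are pairwise orthogonal, and
\begin{equation}\label{eq:IG}
IG_{n,k}=e_{n,k},\qquad \|G_{n,k}\|^2\le2\pi^2n .
\end{equation}
By Lemma \ref{lem:main}, the $G_{n,k}$ with $0\le k\le2n$ form an orthogonal basis of $L^2(M)$ for $k$ odd, and of $X_\perp\dot H^1(M)$ for $k$ even. By power series expansion, for $\ell\ge2$ the families $(G_{n,1-\ell})_{n\ge1}$ and $(G_{n,2n-1+\ell})_{n\ge1}$ are orthogonal bases of $\ker^\ell\eta_-$ and $\ker^{-\ell}\eta_+$. Altogether, $\Gs^m$ is the closed span of the $G_{n,k}$ with
\begin{equation}\label{eq:index}
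n\ge1,\qquad -m<k<2n+m,\qquad k+m\text{ odd}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:decomp}]
Expand $f=\sum f_{n,j,\ell}\,Z_{n,j}\,\omega^\ell$, and set
\[
c_{n,k}=\sum_{j-\ell=k}f_{n,j,\ell},\qquad g=\sum_{n,k}c_{n,k}\,G_{n,k}.
\]
Since $\ell\in\{-m,-m+2,\dots,m\}$, only the indices \eqref{eq:index} occur, and each $c_{n,k}$ is a sum of at most $m+1$ terms. By \eqref{eq:IG} and the Cauchy--Schwarz inequality,
\[
\|g\|^2\le\sum2\pi^2n\,|c_{n,k}|^2\le(m+1)\sum2\pi^2n\,|f_{n,j,\ell}|^2=(m+1)\|f\|^2 .
\]
So the series converges in $\Gs^m$, and $Ig=\sum c_{n,k}\,e_{n,k}=If$. Finally, $I$ is injective on $\Gs^m$, because it is bounded and maps an orthogonal basis to nonzero orthogonal vectors.
\end{proof}

\begin{remark}
For even $m$ the constant is attained. Take $n=m+1$ and $f=\sum_jZ_{n,j}\,\omega^{j-n}$. Then $g=nZ_{n,n}$ and $\|g\|^2=n\|f\|^2$.
\end{remark}

\section{Range decomposition - Proofs of Theorems \ref{thm:range} and \ref{thm:equiv}}\label{sec:range}

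\begin{proof}[Proof of Theorem \ref{thm:range}]
Theorem \ref{thm:decomp} gives $I(S^m)=I(\Gs^m)$. The summands of $\Gs^m$ are the closed spans of disjoint sets of $G_{n,k}$, so their images lie in the closed spans of disjoint sets of $e_{n,k}$.
\end{proof}

The other two theorems involve the boundary operators, which act on the data basis as follows.

\begin{lemma}\label{lem:H}
For all $n\ge1$ and $k\in\Zm$,
\begin{align*}
A_+^\star HA_-\,e_{n,k}&=-i\big(\sgn(2n-k)+\sgn(k)\big)\,w_{n,k},\\
A_-^\star HA_-\,e_{n,k}&=-i\big(\sgn(2n-k)-\sgn(k)\big)\,e_{n,k}.
\end{align*}
Moreover, the harmonics of $A_-e_{n,k}$ have the parity of $k$.
\end{lemma}

\begin{proof}
On $\partial SM$, let $u=z^n\omega^{-k}$ and $v=u\circ\Sc=(-\zbar)^n\omega^{2n-k}$. Their restrictions to $\partial_+SM$ are $\omega^{-k}a^n$ and $\omega^{-k}b^n$. Hence $A_-e_{n,k}=v-u$, and
\[
HA_-e_{n,k}=-i\big(\sgn(2n-k)\,v+\sgn(k)\,u\big).
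\]
It remains to note that $A_+^\star v=A_+^\star u=w_{n,k}$ and $A_-^\star v=-A_-^\star u=e_{n,k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Let $\R$ be the closed span of the $e_{n,k}$ with $k$ odd and $0<k<2n$, that is, the closure of $I_0(L^2(M))$. We show that each condition means $\D\in\R$.

The map $\Sc_A$ sends $(a,b,\omega)$ to $(b,a,-\omega)$, so $e_{n,k}\circ\Sc_A=(-1)^{k+1}e_{n,k}$. The symmetry in (a) thus says that $\D\perp e_{n,k}$ for even $k$. Next, $\sin((p+1)\phi)$ is $\cos\alpha$ times a polynomial in $\sin\alpha$ which has degree $p$ and the parity of $p$. The test functions in (a) therefore have the same span as the functions $\omega^q\sin n\phi$ with $1\le n\le|q|$ and $n-q$ odd. By \eqref{eq:ew} with $k=n-q$, these are, up to constants, the $e_{n,k}$ with $k$ odd and $k\notin(0,2n)$. So (a) means $\D\in\R$.

By Lemma \ref{lem:H}, the adjoint $P_-^\star=-A_+^\star H_-A_-$ maps $e_{n,k}$ to $2iw_{n,k}$ if $e_{n,k}\in\R$, and to $0$ otherwise. The $w_{n,k}$ are orthogonal and have the same norm as the $e_{n,k}$, so $\frac14P_-P_-^\star$ is the orthogonal projection onto $\R$. Hence the range of $P_-$ lies in $(\ker P_-^\star)^\perp=\R$, and every $\D\in\R$ equals $P_-h$ with $h=\frac14P_-^\star\D$. If $A_-\D$ is smooth, then so are $F=H_-A_-\D$ and $A_+h=-\frac14(F+F\circ\Sc)$.
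\end{proof}

\section{Reconstruction formulas - Proof of Theorem \ref{thm:recons}}\label{sec:recons}

For odd $m$, expand $g_0$ in the basis $Y_{n,k}$, and let $g_{(0)}$, $g_{(-)}$ and $g_{(+)}$ collect the terms with $0<k<2n$, $k=0$ and $k=2n$ respectively. These parts have the required properties and depend continuously on $g$. The splitting is unique. Indeed, if three such functions add up to zero, then $g_{(0)}\in H_0^1(M)$ is harmonic and so vanishes. Then $g_{(-)}=-g_{(+)}$ is a constant in $\dot H^1(M)$, and it vanishes too.

Since $\D=Ig$, both sides of each of \eqref{eq:g0}--\eqref{eq:anti} are continuous linear functions of $g\in\Gs^m$, with values in the distributions on $M$. It is therefore enough to treat
\[
g=G_{n,k},\qquad \D=e_{n,k},\qquad k+m\text{ odd}.
\]

\subsection{Inversion of $I_0$ and $I_\perp$}

Backprojecting $w_{n,k}=\omega^{-k}(a^n+b^n)$ reads off a coefficient of \eqref{eq:Y}. By \eqref{eq:back} and \eqref{eq:Z},
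\[
I_0^\sharp w_{n,k}=2\pi Y_{n,k},\qquad I_\perp^\sharp w_{n,k}=2\pi i\,(\partial Y_{n,k-1}-\dbar Y_{n,k+1})=4\pi i\,Z_{n,k}.
\]

Let $m$ be even, so that $k$ is odd. By Lemma \ref{lem:H}, $A_+^\star HA_-\D$ equals $-2iw_{n,k}$ if $0<k<2n$, and $0$ otherwise. The right side of \eqref{eq:g0} is accordingly $Z_{n,k}$ or $0$. By \eqref{eq:Gnk}, this is $g_0$.

Let $m$ be odd, so that $k$ is even. By Lemma \ref{lem:H}, the operator $Id+(A_-^\star HA_-)^2$ multiplies $e_{n,k}$ by a constant, which is $1$ for $0<k<2n$ and $0$ for $k\in\{0,2n\}$. For the remaining $k$, the operator $A_+^\star HA_-$ annihilates $e_{n,k}$. The right side of \eqref{eq:gzero} is thus $\frac{-1}{8\pi}I_0^\sharp(-2iw_{n,k})=\frac i2Y_{n,k}$ if $0<k<2n$, and $0$ otherwise. By \eqref{eq:Gnk}, this is $g_{(0)}$.

\subsection{Reconstruction of the analytic terms}

For $|z|<1$, put
\[
K\D(z)=\frac{-1}{2\pi^2}\int_{\partial_+SM}\D\,\frac{z\bar a}{1-z\bar a}\,d\alpha\,d\beta=\frac{-1}{2\pi^2}\sum_{p\ge1}\dprod{\D}{a^p}\,z^p .
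\]
For fixed $a$, the point $b$ goes once around the circle at constant speed as $\alpha$ varies. The monomials $a^pb^q$, $p,q\in\Zm$, are therefore orthogonal, with squared norm $2\pi^2$. Now $e_{n,2j}=(-ab)^{-j}(b^n-a^n)$ contains a monomial $a^p$ with $p\ge1$ only when $j=0$. Hence
\[
Ke_{n,k}=\delta_{k,0}\,z^n\qquad(k\text{ even}).
\]

The right side of \eqref{eq:gminus} is $iK\D=\delta_{k,0}\,iz^n$. This is $g_{(-)}$, since $G_{n,0}=X_\perp(iz^n)$. For \eqref{eq:holo}, note that $-\bar a\,\omega^{1-\ell}=(-1)^\ell e^{-i\ell\beta}e^{i(1-\ell)\alpha}$ and that $k+\ell-1$ is even. Its right side is therefore
\[
\partial K(\omega^{1-\ell}\D)=\partial Ke_{n,k+\ell-1}=\delta_{k,1-\ell}\,nz^{n-1},
\]
which is $g_\ell$ by \eqref{eq:Gnk}.

Finally, $I$ and $X_\perp$ commute with complex conjugation. For any $g\in\Gs^m$, apply \eqref{eq:gminus} and \eqref{eq:holo} to $\overline g\in\Gs^m$ and conjugate the result. This gives \eqref{eq:gplus} and \eqref{eq:anti}, and completes the proof of Theorem \ref{thm:recons}. \qed

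\begin{thebibliography}{99}\footnotesize

\bibitem{BMP} J.~Bohr, F.~Monard and G.~P.~Paternain, \emph{Local and global blow downs of transport twistor space}, arXiv:2403.05985.

\bibitem{Co} A.~M.~Cormack, \emph{Representation of a function by its line integrals, with some radiological applications. II}, J. Appl. Phys. 35 (1964), 2908--2913.

\bibitem{KM} J.~Kay and F.~Monard, \emph{Singularly weighted X-ray tensor tomography}, arXiv:2511.08871.

\bibitem{KB} S.~G.~Kazantsev and A.~A.~Bukhgeim, \emph{Singular value decomposition for the 2D fan-beam Radon transform of tensor fields}, J. Inverse Ill-Posed Probl. 12 (2004), 245--278.

\bibitem{LS} B.~F.~Logan and L.~A.~Shepp, \emph{Optimal reconstruction of a function from its projections}, Duke Math. J. 42 (1975), 645--659.

\bibitem{Ma} R.~B.~Marr, \emph{On the reconstruction of a function on a circular domain from a sampling of its line integrals}, J. Math. Anal. Appl. 45 (1974), 357--374.

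\bibitem{MM} R.~K.~Mishra and F.~Monard, \emph{Range characterizations and singular value decomposition of the geodesic X-ray transform on disks of constant curvature}, J. Spectr. Theory 11 (2021), 1005--1041.

\bibitem{MMZ} R.~K.~Mishra, F.~Monard and Y.~Zou, \emph{The $C^\infty$-isomorphism property for a class of singularly-weighted X-ray transforms}, arXiv:2203.09861.

\bibitem{M16} F.~Monard, \emph{Efficient tensor tomography in fan-beam coordinates}, Inverse Probl. Imaging 10 (2016); arXiv:1510.05132.

\bibitem{Matt} F.~Monard, \emph{Inversion of the attenuated geodesic X-ray transform over functions and vector fields on simple surfaces}, SIAM J. Math. Anal. 48 (2016), 1155--1177.

\bibitem{M18} F.~Monard, \emph{Efficient tensor tomography in fan-beam coordinates. II: Attenuated transforms}, Inverse Probl. Imaging 12 (2018); arXiv:1704.08294.

\bibitem{PU} L.~Pestov and G.~Uhlmann, \emph{On characterization of the range and inversion formulas for the geodesic X-ray transform}, Int. Math. Res. Not. 2004, no.~80, 4331--4347.

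\bibitem{ST} K.~Sadiq and A.~Tamasan, \emph{On the range of the X-ray transform of symmetric tensors compactly supported in the plane}, arXiv:2209.08760.

\bibitem{Sh} V.~A.~Sharafutdinov, \emph{Integral Geometry of Tensor Fields}, VSP, Utrecht, 1994.

\bibitem{Xu} Y.~Xu, \emph{Sobolev orthogonal polynomials defined via gradient on the unit ball}, J. Approx. Theory 152 (2008), 52--65.

\end{thebibliography}

\end{document}
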